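\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\power}{\mathscr{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\pp}{\mathrm{pp}}
\newcommand{\pcf}{\mathrm{pcf}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\TP}{\mathsf{TP}}
\newcommand{\ITP}{\mathsf{ITP}}
\newcommand{\ISP}{\mathsf{ISP}}
\newcommand{\SCH}{\mathsf{SCH}}
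\newcommand{\SSH}{\mathsf{SSH}}

\title{Thin trees and the Singular Cardinals Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether the strong tree property at the successor of a regular cardinal $\rho$ implies the Singular Cardinals Hypothesis, assuming that $\rho$ has the classical tree property. If $\rho$ is weakly inaccessible, we prove that Shelah's Strong Hypothesis follows above $2^\rho$. If $\rho=\nu^+$, where $\nu$ is singular and $\nu^{\cf(\nu)}=\nu^+$, we reach the same conclusion unless some weak $\rho$-Kurepa tree has no Kurepa subtree. In particular, it holds when $\mathfrak b_\rho>\rho^+$. Consequently, the strong tree property can hold at all regular cardinals above $\aleph_1$ only if such trees exist at a proper class of cardinals. We leave open whether this last possibility can be excluded.
\end{abstract}

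\maketitle

\section{Introduction}

Solovay \cite{solovay} proved that the Singular Cardinals Hypothesis ($\SCH$) holds above a strongly compact cardinal. Many consequences of strong compactness can hold at accessible cardinals, and one would like to know which of them account for his theorem. The most direct candidate is the following principle, which goes back to Jech \cite{jech} and was put in its present form by Wei\ss\ \cite{weiss}.

\begin{definition}
Let $\kappa$ be regular and uncountable, and let $W$ be a set with $|W|\geq\kappa$. A \emph{thin $(\kappa,W)$-tree} is a sequence $\langle T_z\mid z\in\power_\kappa W\rangle$ such that
\begin{itemize}
\item $T_z\subseteq\power(z)$ and $0<|T_z|<\kappa$;
\item $t\cap z\in T_z$ whenever $z\subseteq z'$ and $t\in T_{z'}$.
\end{itemize}
A set $b\subseteq W$ is a \emph{cofinal branch} if $b\cap z\in T_z$ for every $z$. The \emph{strong tree property} $\TP_\kappa$ says that every thin $(\kappa,W)$-tree, for every $W$, has a cofinal branch.
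\end{definition}

For inaccessible $\kappa$, this is equivalent to strong compactness, and its ineffable strengthening $\ITP_\kappa$ is equivalent to supercompactness \cite{jech,magidor}. We are concerned with two questions, which are discussed in \cite{six,hs,lh}.

\begin{question}\label{q1}
Does $\TP_\kappa$, or at least $\ITP_\kappa$, imply that $\SCH$ holds above $\kappa$?
\end{question}

\begin{question}\label{q2}
Can $\TP_\kappa$, or even $\ITP_\kappa$, hold at every regular $\kappa\geq\omega_2$?
\end{question}

By Specker's theorem \cite{specker}, $2^\mu=\mu^+$ yields a $\mu^{++}$-Aronszajn tree. In a model as in Question~\ref{q2}, then, $\SCH$ fails at every singular strong limit cardinal.

Several related principles are known to imply $\SCH$. Viale \cite{viale} and Krueger \cite{krueger} derived it from the guessing model principle $\ISP_\kappa$, and Lambie-Hanson and Stejskalov\'a \cite{lhs} derived Shelah's Strong Hypothesis ($\SSH$) from a weakening of that principle. Lambie-Hanson \cite{lh} obtained $\SSH$ from a narrow system property. Each of these hypotheses supplies, on arbitrarily large sets, branches through objects that need not be thin trees. Adkisson \cite{adkisson} points out that a branch through the tree generated by the system of \cite{lh} would suffice, but that there is no apparent reason for this tree to be thin.

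In the results below, the only global assumption is the strong tree property itself. The first result assumes nothing but tree properties at two consecutive cardinals.

\begin{thma}
Suppose that $\rho$ is weakly inaccessible and has the tree property, and that $\TP_{\rho^+}$ holds. Then $\SSH$ holds above $2^\rho$.
\end{thma}

To address Question~\ref{q2}, we need cardinals $\rho$ that provably exist. A \emph{weak $\rho$-Kurepa tree} is a tree of height and size $\rho$ with more than $\rho$ cofinal branches. A \emph{Kurepa subtree} of it is a downward closed subset whose levels have size less than $\rho$ and which still has more than $\rho$ cofinal branches. For $\rho=\omega_1$, trees without Kurepa subtrees were studied by Jin and Shelah \cite{js}.

\begin{thmb}
Suppose that $\nu$ is singular, $\cf([\nu]^{\cf(\nu)},\subseteq)=\nu^+$, and $\rho=\nu^+$. Suppose also that $\rho$ has the tree property and that $\TP_{\rho^+}$ holds. Then either
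\begin{enumerate}
\item $\SSH$ holds above $2^\rho$; or
\item there is a weak $\rho$-Kurepa tree with no Kurepa subtree.
\end{enumerate}
In particular, \textup{(1)} holds if the bounding number $\mathfrak b_\rho$ is greater than $\rho^+$.
\end{thmb}

\begin{thmc}
Suppose that $\TP_\kappa$ holds for every regular $\kappa\geq\omega_2$. Let $\theta$ be any regular uncountable cardinal, and let $\rho=(2^\theta)^{+\omega+1}$. Then there is a weak $\rho$-Kurepa tree with no Kurepa subtree, and $\mathfrak b_\rho=\rho^+$.
\end{thmc}

These results do not settle either question in full. They say nothing about Question~\ref{q1} for $\kappa=\omega_2$, and a negative answer to Question~\ref{q2} by this route would require eliminating alternative (2) of Theorem~B.

Our tree is built from initial segments of elementary submodels that are closed under $\rho$-sequences. Section~\ref{models} develops the basic properties of these models. In Section~\ref{reduction}, we use the first failure of $\SSH$ to define a tree with no cofinal branch, and we reduce its thinness to a counting problem at singular cardinals of cofinality at most $\rho$. Section~\ref{small} solves this problem for cofinalities below $\rho$ by club guessing. The main work concerns cofinality exactly $\rho$, where too many branches would amount to a weak form of Chang's Conjecture. Section~\ref{tp} extracts one combinatorial lemma from the tree property at $\rho$ and another from the tree property at $\rho^+$, and Section~\ref{critical} combines them in an induction on the order types of the models. The three theorems are proved in Section~\ref{final}.

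\subsection{Notational conventions}
We say that $\SSH$ holds \emph{above $\chi$} if $\pp(\lambda)=\lambda^+$ for every singular $\lambda>\chi$. The phrase ``almost all $n$'' means all but finitely many, and $\leq^*$ is the corresponding order on functions. A \emph{filtration} of a set $U$ of size at most $\rho$ is a continuous $\subseteq$-increasing sequence $\langle U_l\mid l<\rho\rangle$ of sets of size less than $\rho$ with union $U$. If $t$ belongs to a tree, then $\pred(t)$ is its set of strict predecessors. The cardinal $\mathfrak b_\rho$ is the least size of a subset of ${}^\rho\rho$ that is unbounded under eventual domination.

\section{Closed models}\label{models}

From now on, $\rho$ is a regular uncountable cardinal and $\chi:=2^\rho$. We use the following results of Shelah.

\begin{fact}\label{pcffact}
Let $\lambda$ be a singular cardinal.
\begin{enumerate}
\item \cite[Chapter II]{shelah} If $\cf(\lambda)>\omega$ and $\pp(\eta)=\eta^+$ for all sufficiently large singular $\eta<\lambda$, then $\pp(\lambda)=\lambda^+$.
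\item \cite[Chapter IX]{shelah}, see also \cite[\S1.7]{matet}. If $\cf(\lambda)=\omega$, $\alpha^\omega<\lambda$ for all cardinals $\alpha<\lambda$, and $\pp(\eta)=\eta^+$ for all singular $\eta$ in some interval $(\alpha_0,\lambda]$ with $\alpha_0<\lambda$, then $\lambda^\omega=\lambda^+$.
\item \cite{am} If $\cf(\lambda)=\omega$, then there is an increasing sequence of regular cardinals converging to $\lambda$ whose product has a $\leq^*$-increasing cofinal sequence of length $\lambda^+$.
\item \cite{am} Let $a$ be a set of regular cardinals with $|a|<\min(a)$. Then $\prod a$, ordered pointwise, has cofinality $\max\pcf(a)$. There is $B\subseteq a$ with $\max\pcf(B)\leq\lambda^+$ and $\lambda^+\notin\pcf(a\setminus B)$. Moreover, $\prod a$ is $\lambda^{++}$-directed modulo the ideal $\{b\subseteq a\mid\max\pcf(b)\leq\lambda^+\}$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{arith}
Suppose that $\mu>\chi$ is a cardinal and $\pp(\lambda)=\lambda^+$ for all singular $\lambda\in(\chi,\mu)$.
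\begin{enumerate}
\item $\lambda^\rho\leq\lambda^+$ for every cardinal $\lambda\in[\chi,\mu)$.
\item If $a$ is a set of regular cardinals above $\chi$ with $|a|<\min(a)$ and $\sup(a)<\mu$, then $\max\pcf(a)\leq\sup(a)^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is proved by induction on $\lambda$. The only nontrivial case is that in which $\lambda>\chi$ and $\cf(\lambda)\leq\rho$. Then $\lambda^\rho=\lambda^{\cf(\lambda)}$, and we apply Fact~\ref{pcffact}(2) if the cofinality is countable and Silver's theorem \cite{silver} otherwise.

(2) is proved by induction on $\lambda:=\sup(a)$. We may assume that $a$ has no maximum, so $\lambda$ is singular. Let $B$ be as in Fact~\ref{pcffact}(4). If $\max\pcf(a)>\lambda^+$, then $a\setminus B$ is unbounded in $\lambda$ by the induction hypothesis. Any cofinal subset of it of order type $\cf(\lambda)$ then witnesses that $\pp(\lambda)>\lambda^+$.
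\end{proof}

Until the end of Section~\ref{critical}, we assume that $\SSH$ fails above $\chi$, and we let $\mu$ be the least singular cardinal above $\chi$ with $\pp(\mu)>\mu^+$. Then $\cf(\mu)=\omega$ by Fact~\ref{pcffact}(1), and Lemma~\ref{arith} applies. Fix a large regular $\Omega$ and a well-ordering $\lhd$ of $H(\Omega)$.

\begin{definition}
A \emph{closed model} is an $M\prec(H(\Omega),\in,\lhd)$ with ${}^\rho M\subseteq M$. A cardinal $\theta$ is \emph{suitable} if it is infinite and $\theta^\rho=\theta$. If $M$ is closed and $\theta\in M$ is suitable, let
\[
M[\theta]:=\{F(\xi)\mid F\in M\text{ is a function with domain }\theta,\ \xi<\theta\}.
\]
\end{definition}

A closed model contains $\chi+1$, and hence includes each of its elements of size at most $\chi$. Intersections of closed models are closed, so every $Y\subseteq H(\Omega)$ is included in a least closed model $\cl(Y)$. We have $|\cl(Y)|\leq(|Y|+2)^\rho$ and $\cl(Y)=\bigcup\{\cl(y)\mid y\in[Y]^{\leq\rho}\}$. It is routine to check that $M[\theta]=\cl(M\cup\theta)$. By Lemma~\ref{arith}, every successor cardinal in $(\chi,\mu)$ is suitable.

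The next lemma says that the operation $M\mapsto M[\theta]$ is local. The proof compares characteristic functions, as in Shelah's work on strong covering \cite{strong}.

\begin{lemma}\label{local}
Suppose that $M$ and $N$ are closed, $\theta<\zeta<\mu$ are cardinals in $M\cap N$, $\theta$ is suitable, and $M\cap\zeta^+=N\cap\zeta^+$. Then $M[\theta]\cap\zeta=N[\theta]\cap\zeta$.
\end{lemma}

\begin{proof}
By comparing both models with their intersection, we may assume that $N\subseteq M$. Suppose that $\xi<\zeta$ is least in $M[\theta]\setminus N[\theta]$, and let $\xi'$ be the least ordinal in $N[\theta]$ above $\xi$. Thus $\theta<\xi<\xi'\leq\zeta$.

We first check that $\xi'$ is regular. Otherwise $\cf(\xi')<\xi$. Take a cofinal map $\pi\colon\cf(\xi')\to\xi'$ in $N[\theta]$. The least $i$ with $\pi(i)\geq\xi$ belongs to $M[\theta]\cap\xi\subseteq N[\theta]$, and then $\pi(i)$ contradicts the choice of $\xi'$.

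It follows that $\xi'$ belongs to a set $a\in N$ consisting of at most $\theta$ regular cardinals from $(\theta,\zeta]$. By Lemma~\ref{arith}(2), $N$ contains a sequence $\langle g_\beta\mid\beta<\zeta^+\rangle$ that is cofinal in $\prod a$. Choose $R\in M$ with $\xi\in R$ and $|R|\leq\theta$. The function $\tau\mapsto\sup(R\cap\tau)$ on $a$ is dominated by $g_\beta$ for some $\beta\in M\cap\zeta^+\subseteq N$. Now $g_\beta(\xi')\in N[\theta]\cap[\xi,\xi')$, a contradiction.
\end{proof}

\begin{definition}
A cardinal $\lambda$ is \emph{critical} if $\chi<\lambda<\mu$ and $\cf(\lambda)\leq\rho$. For critical $\lambda$, a \emph{$\lambda$-node} is a set of the form $M\cap\lambda$, where $M$ is closed and $\lambda\in M$. We call such an $M$ a \emph{model for} the node. The node is \emph{proper} if it is not $\lambda$.
\end{definition}

Let $\lambda$ be critical. Note that a closed model contains $\lambda$ if and only if it is cofinal in $\lambda$. Suppose that $M$ is a model for the $\lambda$-node $t$. For suitable $\theta\in t$, put $t[\theta]:=M[\theta]\cap\lambda$. By Lemma~\ref{local}, this $\lambda$-node does not depend on $M$.

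By a theorem of Erd\H{o}s and Hajnal \cite{eh}, there is a function $[\lambda]^\omega\to\lambda$ that maps $[A]^\omega$ onto $\lambda$ for every $A\in[\lambda]^\lambda$. Hence a proper $\lambda$-node $t$ has size less than $\lambda$. Using the model $\cl(t)$, we see that each $t[\theta]$ is then proper as well.

Let $\langle a_\beta\mid\beta<\lambda^+\rangle$ be the $\lhd$-least injective enumeration of $[\lambda]^{\leq\rho}$. For $\beta<\lambda^+$, we have $\beta\in M$ if and only if $a_\beta\subseteq t$. Therefore the \emph{height}
\[
h(t):=\sup(M\cap\lambda^+)
\]
depends only on $t$. If $t$ is proper, then $h(t)<\lambda^+$, $\cf(h(t))>\rho$, and $M\cap\lambda^+$ is an $\omega$-closed unbounded subset of $h(t)$.

\begin{lemma}\label{heights}
Let $\lambda$ be critical, and let $s$ and $t$ range over proper $\lambda$-nodes.
\begin{enumerate}
\item If $s\subseteq t$, then $h(s)\leq h(t)$. Also, $h(t[\theta])=h(t)$ for all suitable $\theta\in t$.
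\item If $h(s)\leq h(t)$, then $s\subseteq t[\theta]$ for all sufficiently large suitable $\theta\in t$.
\item If $h(s)<h(t)$, then $\otp(s\cap t)\leq\otp(t\cap\theta)$ for some $\theta<\lambda$.
\item For every $t$ there is $\theta(t)<\lambda$ such that, whenever $h(s)=h(t)$ and $t\cap\theta(t)\subseteq s$, we have $t\subseteq s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be a model for $t$. Let $\langle\theta_j\mid j<\cf(\lambda)\rangle$ be the $\lhd$-least increasing sequence of suitable cardinals converging to $\lambda$. Its terms lie in every $\lambda$-node.

(1) The first assertion follows from the description of $M\cap\lambda^+$ above. For the second, if $F\in M$ maps $\theta$ into $\lambda^+$, then the supremum of its range is in $M\cap\lambda^+$.

(2) Suppose not, and choose $\xi_j\in s\setminus t[\theta_j]$ for each $j$. The set of these points is $a_\beta$ for some $\beta<h(s)\leq h(t)$. Since $M$ contains a surjection from $\lambda$ onto an ordinal above $\beta$, there is $j$ with $\beta\in M[\theta_j]$. But then $a_\beta\subseteq t[\theta_j]$.

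(3) Take a surjection $e\in M$ from $\lambda$ onto some $\eta\in[h(s),\lambda^+)$, and let
\[
R_j:=\bigcup\{a_{e(\xi)}\mid\xi<\theta_j\}\in M.
\]
The argument for (2) gives $j$ with $s\subseteq R_j$. The increasing enumeration of $R_j$ maps $M\cap\otp(R_j)$ onto $t\cap R_j$. Thus $\otp(s\cap t)\leq\otp(t\cap\theta_j^+)$.

(4) Suppose not. For each $j$, choose $s_j$ with $h(s_j)=h(t)$, $t\cap\theta_j\subseteq s_j$ and $t\not\subseteq s_j$, and let $M_j$ be a model for $s_j$. Put $N:=M\cap\bigcap_jM_j$. As $\cf(h(t))>\rho$, the node $N\cap\lambda$ has height $h(t)$. By (2), $t\subseteq N[\theta_j]$ for some $j$. Every $\xi\in t$ is therefore $F(\zeta)$ for some $F\in N$ and $\zeta<\theta_j$. The least such $\zeta$ is in $M\cap\theta_j\subseteq M_j$, so $\xi\in M_j$. Hence $t\subseteq s_j$, a contradiction.
\end{proof}

\section{A tree with no cofinal branch}\label{reduction}

\begin{definition}
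A set $x$ \emph{approximates} a $\lambda$-node $t$ if $t$ is the union of those of its proper initial segments that belong to $x$. A critical cardinal $\lambda$ is \emph{tame} if no set of size at most $\rho$ approximates more than $\rho$ many $\lambda$-nodes.
\end{definition}

We show in this section that $\TP_{\rho^+}$ fails if all critical cardinals are tame. It matters that we treat initial segments of models as \emph{points} of the underlying set of the tree. We never need to count the intersections of closed models with an arbitrary set of $\rho$ ordinals.

\begin{lemma}\label{traces}
Suppose that every critical cardinal is tame, $\sigma<\mu$, and $|z|\leq\rho$. Then there are at most $\rho$ sets of the form
\[
z\cap\{(\zeta,M\cap\zeta)\mid\zeta\leq\eta\},
\]
where $M$ is closed and $\eta\leq\sigma$.
\end{lemma}

\begin{proof}
Let $x$ be the set of second coordinates of members of $z$. Given a set of the displayed form, let $\zeta^*$ be the supremum of its first coordinates, and let $t:=M\cap\zeta^*$. The set is determined by $\zeta^*$ and $t$. There are at most $\rho$ possibilities for $\zeta^*$, so we fix it and count the possibilities for $t$.

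We may assume that $t$ is nonempty and not in $x$. Then $t$ is cofinal in $\zeta^*$ and is a union of proper initial segments that belong to $x$. Hence $\cf(\zeta^*)\leq\rho$ and $\zeta^*\in M$. If $\zeta^*\leq\chi$, then $t=\zeta^*$. If $\zeta^*$ is not a cardinal, then $t$ is the image of $t\cap|\zeta^*|$ under the $\lhd$-least bijection from $|\zeta^*|$ to $\zeta^*$, and $t\cap|\zeta^*|=s\cap|\zeta^*|$ for some $s\in x$. In the remaining case, $\zeta^*$ is critical and $x$ approximates the $\zeta^*$-node $t$.
\end{proof}

\begin{theorem}\label{tree}
If every critical cardinal is tame, then $\TP_{\rho^+}$ fails.
\end{theorem}

\begin{proof}
Since $\pp(\mu)>\mu^+$, there is a countable set $a$ of regular cardinals in $(\chi,\mu)$ with $\max\pcf(a)>\mu^+$. Let $B$ be given by Fact~\ref{pcffact}(4) for $\lambda=\mu$. By Lemma~\ref{arith}(2), $a\setminus B$ contains an increasing sequence $\langle\tau_n\mid n<\omega\rangle$ converging to $\mu$. No infinite set of its terms has $\max\pcf$ at most $\mu^+$, so $(\prod_n\tau_n,\leq^*)$ is $\mu^{++}$-directed. By Fact~\ref{pcffact}(3), fix also regular cardinals $\vec\sigma=\langle\sigma_n\mid n<\omega\rangle$ converging to $\mu$ and a sequence $\langle f_\beta\mid\beta<\mu^+\rangle$ that is $\leq^*$-cofinal in $\prod_n\sigma_n$. Set $\tau_{-1}:=\chi$. Passing to subsequences, we may assume that $\tau_{n-1}^+<\tau_n\leq\sigma_n$ for all $n$.

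Write each $\beta<\mu^+$ as an increasing union $\bigcup_nD(n,\beta)$ with $|D(n,\beta)|\leq\tau_{n-1}$, and recursively define
\[
X^\beta_n:=\cl\Bigl(\{f_\beta(n)\}\cup\bigcup_{\alpha\in D(n,\beta)}X^\alpha_n\Bigr).
\]
Then $|X^\beta_n|\leq\tau_{n-1}^+<\tau_n$. If $\alpha<\beta$, then $X^\alpha_n\subseteq X^\beta_n$ for almost all $n$.

By a \emph{selector} we mean a function $g$ whose domain is an infinite subset of $\omega$ and which satisfies $g(n)<\sigma_n$. It is \emph{captured by $\beta$} if $g(n)\in X^\beta_n$ for almost all $n\in\dom(g)$, and it is \emph{captured} if this holds for some $\beta<\mu^+$. Given $f\in\prod_n(\sigma_n+1)$, we say that a sequence of sets $A=\langle A_n\mid n<\omega\rangle$ is \emph{correct below $f$} if, for every selector $g$ that is pointwise less than $f$,
\[
g\text{ is captured}\iff g(n)\in A_n\text{ for almost all }n\in\dom(g).
\]
Finite changes to $A$ or $f$ do not affect this. If $A$ and $A'$ are both correct below $f$, then $A_n\cap f(n)=A'_n\cap f(n)$ for almost all $n$. Let $I$ be the set of those $f$ below which some sequence is correct. It contains the zero function.

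If $x\in[\mu]^{\leq\chi}$, then at most $\chi$ selectors take their values in $x$. We can therefore fix $\beta(x)<\mu^+$ that captures all those among them that are captured at all. It follows that, if $A$ is correct below $f$, then
\begin{equation}\label{agree}
A_n\cap x\cap f(n)=X^{\beta(x)}_n\cap x\cap f(n)\quad\text{for almost all }n.
\end{equation}

\begin{claim}\label{c1}
If $f\in I$, then some sequence of closed models is correct below $f$. Moreover, $\vec\sigma\notin I$.
\end{claim}

\begin{proof}
Let $A$ be correct below $f$, with $A_n\subseteq f(n)$. We show that $\cl(A_n)\cap f(n)=A_n$ for almost all $n$. Otherwise, for infinitely many $n$, choose $y_n\in[A_n]^{\leq\rho}$ and $g(n)\in(\cl(y_n)\cap f(n))\setminus A_n$. Let $x$ consist of the points $g(n)$ and the elements of the sets $y_n$. For almost all of these $n$, \eqref{agree} gives $y_n\subseteq X^{\beta(x)}_n$, hence $g(n)\in X^{\beta(x)}_n$, and hence $g(n)\in A_n$. This is a contradiction.

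Now suppose that $f=\vec\sigma$. Every $f_\beta$ is captured, so $A_n$ is unbounded in $\sigma_n$ for almost all $n$. For these $n$, fix injections $\pi_n\colon\tau_n\to A_n$. By directedness, there is $k\in\prod_n\tau_n$ such that, for every $\beta<\mu^+$, we have $k(n)>\sup\pi_n^{-1}[X^\beta_n]$ for almost all $n$. The selector $n\mapsto\pi_n(k(n))$ is not captured, contrary to the correctness of $A$.
\end{proof}

\begin{claim}\label{c2}
For every sequence $A$ of subsets of $\mu$ there is $e\in I$ such that $A$ is correct below $e$, and $f\leq^*e$ whenever $A$ is correct below $f$.
\end{claim}

\begin{proof}
Take a closed model $N$ of size $\chi$ that contains $A$, $\vec\sigma$ and the array of the $X^\beta_n$. Let $x:=N\cap\mu$. Let $e(n)$ be the least element of $x\cap\sigma_n$ at which $A_n$ and $X^{\beta(x)}_n$ disagree, or $\sigma_n$ if there is none. Then $e\in N$. The equivalence defining correctness below $e$ holds for all selectors in $N$, so by elementarity it holds for all selectors. The second assertion follows from \eqref{agree}.
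\end{proof}

\begin{claim}\label{c3}
$(I,\leq^*)$ is $\chi^+$-directed. If $f\in I$, then the function $f^+$ defined by $f^+(n):=\min\{f(n)+1,\sigma_n\}$ is in $I$.
\end{claim}

\begin{proof}
Let $G\in[I]^{\leq\chi}$. For $f\in G$, let $A^f$ be correct below $f$, with $A^f_n\subseteq f(n)$. Choose $x\in[\mu]^{\leq\chi}$ that meets each nonempty set of the form
\[
(A^f_n\mathbin{\triangle}A^g_n)\cap f(n)\cap g(n)\qquad(f,g\in G,\ n<\omega).
\]
Let $G_n$ be the set of $f\in G$ with $A^f_n\cap x=X^{\beta(x)}_n\cap x\cap f(n)$, and put $A_n:=\bigcup_{f\in G_n}A^f_n$. By the choice of $x$, we have $A_n\cap f(n)=A^f_n$ for all $f\in G_n$. By \eqref{agree}, each $f\in G$ lies in almost all $G_n$. So $A$ is correct below every $f\in G$, and Claim~\ref{c2} provides an upper bound for $G$ in $I$.

For the second assertion, let $x$ be the range of $f$. The sequence whose $n$th term is $A^f_n\cup(X^{\beta(x)}_n\cap\{f(n)\})$ is correct below $f^+$.
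\end{proof}

We can now define the tree. Let $W$ be the set of triples $(n,\zeta,s)$ with $n<\omega$ and $s\subseteq\zeta\leq\sigma_n$. A \emph{path} is a set of the form
\[
\{(n,\zeta,M_n\cap\zeta)\mid n<\omega,\ \zeta\leq f(n)\},
\]
where $f\in\prod_n(\sigma_n+1)$ and each $M_n$ is closed. For $f\in I$, use Claim~\ref{c1} to choose such a path $p_f$, with this $f$, for which $\langle M_n\mid n<\omega\rangle$ is correct below $f$. For $p,q\subseteq W$, write $p\subseteq^*q$ if only finitely many $n$ occur as first coordinates in $p\setminus q$, and write $p=^*q$ if $p\subseteq^*q\subseteq^*p$. If $f\leq^*g$ are in $I$, then $p_f\subseteq^*p_g$.

Let $z\in\power_{\rho^+}W$. There are at most $\chi$ sets $p_f\cap z$. By Claim~\ref{c3}, there is thus $f_z\in I$ such that $p_f\cap z=^*p_{f_z}\cap z$ for all $f\in I$ with $f_z\leq^*f$. Put
\[
T_z:=\{p\cap z\mid p\text{ is a path and }p\cap z=^*p_{f_z}\cap z\}.
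\]
These sets are nonempty, and they are closed under restriction because $I$ is directed. A member of $T_z$ differs from $p_{f_z}\cap z$ at only finitely many first coordinates, and Lemma~\ref{traces} leaves at most $\rho$ possibilities at each of them. We have therefore defined a thin $(\rho^+,W)$-tree.

Suppose that $b$ is a cofinal branch, and let $A_n:=\bigcup\{s\mid\exists\zeta\ (n,\zeta,s)\in b\}$. Any two members of $b$ lie on a common path, so $A_n\cap\zeta=s$ whenever $(n,\zeta,s)\in b$. Given $f\in I$, consider the countable set $z:=\{(n,\zeta,s)\in p_f\mid\zeta=f(n)\}$. Every member of $T_z$ contains all but finitely many elements of $z$, and hence so does $b$. This shows that $A$ is correct below every $f\in I$.

Let $e$ be given by Claim~\ref{c2}. Since $e^+\in I$, we obtain $e^+\leq^*e$. Thus $e(n)=\sigma_n$ for almost all $n$, contradicting Claim~\ref{c1}.
\end{proof}

\section{Small cofinalities}\label{small}

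The proof of the next lemma adapts the club guessing argument by which Shelah obtains strongly increasing subsequences; see \cite[\S2]{am}. A related argument for covering matrices appears in \cite{lhs}.

\begin{lemma}\label{guess}
Suppose that $\lambda$ is critical and $\tau$ is a cardinal with $\cf(\lambda)\leq\tau$ and $\tau^{+4}\leq\rho$. Then a set $x$ of size at most $\tau$ approximates fewer than $\tau^{+4}$ many $\lambda$-nodes.
\end{lemma}

\begin{proof}
Let $\langle\theta_j\mid j<\cf(\lambda)\rangle$ be as in the proof of Lemma~\ref{heights}. For a proper $\lambda$-node $t$, choose $j$ with $\theta(t)\leq\theta_j$. By Lemma~\ref{heights}(4), the pair $(j,t\cap\theta_j)$ determines $t$ among the nodes of its height. Hence $x$ approximates at most $\tau$ nodes of each height. If the lemma fails, then $x$ approximates proper nodes $t_\iota$, for $\iota<\tau^{+4}$, with strictly increasing heights. Let $\delta<\lambda^+$ be the supremum of these heights.

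For $\gamma<\delta$ and $j<\cf(\lambda)$, let
\[
Q(j,\gamma):=\cl(\{\lambda,\gamma\})[\theta_j]\quad\text{and}\quad u(j,\gamma):=\{s\in x\mid s\subseteq Q(j,\gamma)\}.
\]
Let $J_\gamma$ be the family of sets that are included in $u(j,\gamma)$ for some $j$, and let $J:=\bigcup_{\gamma<\delta}J_\gamma$. If $\gamma\in Q(j,\gamma')$, then $Q(j,\gamma)\subseteq Q(j,\gamma')$. Consequently, the $J_\gamma$ increase with $\gamma$.

They are not eventually constant. Indeed, if $\gamma<h(t_\iota)$, then $Q(j,\gamma)\cap\lambda\subseteq t_\iota[\theta_j]$ for all large $j$. By Lemma~\ref{heights}(1), the set of initial segments of $t_{\iota+1}$ in $x$ is not in $J_\gamma$. By Lemma~\ref{heights}(2), it is in $J_{h(t_{\iota+1})}$.

Let $S:=\{\alpha<\tau^{+3}\mid\cf(\alpha)=\tau^+\}$. By Shelah's club guessing theorem \cite{am}, there are clubs $c_\alpha\subseteq\alpha$ of order type $\tau^+$, for $\alpha\in S$, such that every club in $\tau^{+3}$ includes one of them. We build an increasing continuous sequence $\langle\gamma_\xi\mid\xi<\tau^{+3}\rangle$ in $\delta$. Given its terms up to and including $\gamma_\xi$, let
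\[
v(\alpha,\xi,j):=\bigcup\{u(j,\gamma_\zeta)\mid\zeta\in c_\alpha,\ \zeta\leq\xi\}.
\]
As $\cf(\delta)=\tau^{+4}$, there is $\gamma'_\xi\in[\gamma_\xi,\delta)$ such that each $v(\alpha,\xi,j)$ that lies in $J$ already lies in $J_{\gamma'_\xi}$. Choose $\gamma_{\xi+1}\in(\gamma'_\xi,\delta)$ with $J_{\gamma_{\xi+1}}\neq J_{\gamma'_\xi}$.

Let $\gamma:=\sup_\xi\gamma_\xi<\delta$. Since $\cf(\gamma)\leq\chi$, the model $Q(0,\gamma)$ includes a club in $\gamma$. Choose $\alpha\in S$ such that $\gamma_\xi\in Q(0,\gamma)$ for all $\xi\in c_\alpha$. Then every $v(\alpha,\xi,j)$ is included in $u(j,\gamma)$, and so it belongs to $J_{\gamma'_\xi}$. If $\xi\in c_\alpha$ and $\xi'$ is its successor in $c_\alpha$, then $u(j,\gamma_{\xi'})\notin J_{\gamma'_\xi}$ for some $j$, whence $v(\alpha,\xi,j)\subsetneq v(\alpha,\xi',j)$. The same $j$ works for $\tau^+$ many $\xi$. This gives a strictly increasing sequence of $\tau^+$ subsets of $x$, which is impossible.
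\end{proof}

\begin{corollary}\label{smalltame}
Suppose that $\rho$ is weakly inaccessible, or that $\rho=\nu^+$ for a singular $\nu$ with $\cf([\nu]^{\cf(\nu)},\subseteq)=\nu^+$. Then every critical $\lambda$ with $\cf(\lambda)<\rho$ is tame.
\end{corollary}

\begin{proof}
Let $\sigma:=\cf(\lambda)$ and $|x|\leq\rho$. A $\lambda$-node approximated by $x$ is the union of a strictly increasing $\sigma$-sequence from $x$, and any $\sigma$ terms of this sequence approximate it. In particular, it is approximated by a term of a fixed filtration of $x$. If $\rho$ is weakly inaccessible, Lemma~\ref{guess} finishes the proof.

If $\rho=\nu^+$, it suffices in the same way to treat $|x|=\nu$. There is a family of at most $\rho$ subsets of $x$, each of size less than $\nu$, such that every $\sigma$-sequence from $x$ has $\sigma$ terms in one of them. For $\sigma\neq\cf(\nu)$, take an increasing chain of length $\cf(\nu)$ with union $x$. For $\sigma=\cf(\nu)$, use the hypothesis. Now apply Lemma~\ref{guess} to each member of the family.
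\end{proof}

\section{Two consequences of the tree property}\label{tp}

The lemmas in this section do not involve $\mu$. Both rely on the following consequence of Todorcevic's analysis of walks on ordinals \cite{todorcevic}; see also \cite[Fact 2.7]{hry}.

\begin{fact}\label{thread}
Suppose that a regular uncountable $\kappa$ has the tree property. For each limit $\alpha<\kappa$, let $\mc C_\alpha$ be a nonempty family of fewer than $\kappa$ clubs in $\alpha$. Assume that $C\cap\beta\in\mc C_\beta$ whenever $\beta<\alpha$ is a limit point of some $C\in\mc C_\alpha$. Then there is a club $C\subseteq\kappa$ such that $C\cap\alpha\in\mc C_\alpha$ for all limit points $\alpha$ of $C$.
\end{fact}

The first lemma is a boundedness principle for well-orderings. We regard orderings as reflexive relations, so that they determine their fields.

\begin{lemma}\label{bounded}
Suppose that $\rho^+$ has the tree property, $\langle U_l\mid l<\rho\rangle$ is a filtration of a set $U$ of size $\rho$, and $|\mc S|\leq\rho$. Then there is $\xi<\rho^+$ such that every well-ordering $R$ of a subset of $U$ with $R\rest U_l\in\mc S$ for unboundedly many $l$ has order type less than $\xi$.
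\end{lemma}

\begin{proof}
Identify $U$ with $\rho$. After enlarging $\mc S$, we may assume that $R\rest l\in\mc S$ for all $l<\rho$ and all $R$ under consideration. Suppose that there is no bound. For each limit $\gamma<\rho^+$, choose such an $R_\gamma$ of order type at least $\gamma$, and let $e_\gamma\colon\gamma\to\rho$ enumerate its first $\gamma$ elements.

Fix a filtration $\langle\alpha_l\mid l<\rho\rangle$ of each $\alpha<\rho^+$. If $\gamma>\alpha$, then $\alpha_l=\alpha\cap e_\gamma^{-1}[l]$ for club many $l$. For these $l$, the function $e_\gamma\rest\alpha_l$ is the unique isomorphism from $\alpha_l$ onto an initial segment of $R_\gamma\rest l$. It therefore belongs to a family $\mc E_\alpha$ of size at most $\rho$ that does not depend on $\gamma$.

Let
\[
B_\gamma:=\{\eta<\gamma\mid e_\gamma(\eta)<e_\gamma(\eta')\text{ for all }\eta'\in(\eta,\gamma)\}.
\]
This set is cofinal in $\gamma$ and has order type at most $\rho$. Given $\alpha<\gamma$, let $m$ be the minimum of $e_\gamma$ on $[\alpha,\gamma)$, and choose $l>m$ in the club above. Then $B_\gamma\cap\alpha$ consists of those $\eta\in\alpha_l$ such that $e_\gamma(\eta)<m$ and $e_\gamma(\eta)<e_\gamma(\eta')$ for all larger $\eta'\in\alpha_l$. So it is determined by $m$ and a member of $\mc E_\alpha$.

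Let $C_\gamma$ be the closure of $B_\gamma$ in $\gamma$. By the previous paragraph, the families
\[
\mc C_\alpha:=\{C_\gamma\cap\alpha\mid\gamma\geq\alpha,\ \sup(C_\gamma\cap\alpha)=\alpha\}
\]
satisfy the hypotheses of Fact~\ref{thread} for $\kappa=\rho^+$. Its conclusion is impossible, since all of these clubs have order type at most $\rho$.
\end{proof}

The second lemma says that, if a thin family has few branches, then stationarily often all of its traces come from branches listed earlier. Assigning to each node the first branch through it is an idea of Baumgartner \cite{baumgartner}.

\begin{lemma}\label{exact}
Suppose that $\rho$ has the tree property and $\langle U_l\mid l<\rho\rangle$ is a filtration of a set $U$. Let $\mc F\subseteq\power(U)$ be nonempty, and assume that each $\mc F_l:=\{d\cap U_l\mid d\in\mc F\}$ has size less than $\rho$. Suppose that
\[
[\mc F]:=\{d\subseteq U\mid\forall l<\rho\ (d\cap U_l\in\mc F_l)\}
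\]
can be enumerated as $\langle d_i\mid i<\rho\rangle$. Then $\mc F_l=\{d_i\cap U_l\mid i<l\}$ for stationarily many $l<\rho$.
\end{lemma}

\begin{proof}
The sets $\{l\}\times\mc F_l$ are the levels of a $\rho$-tree whose cofinal branches correspond to the $d_i$. For a node $s$ lying on some cofinal branch, let $i(s)$ be the least $i$ such that $s$ lies on $d_i$. By the tree property, every other node has extensions on only boundedly many levels. Hence there is a club $D$ of limit ordinals such that $i(s)$ is defined and less than $l$ whenever $l\in D$ and $s$ is strictly below a node on level $l$.

Suppose that the conclusion fails. Shrink $D$ so that each level $l\in D$ has a node $s_l$ that lies on no $d_i$ with $i<l$. If $s$ is on level $k$ and $i$ is defined on $\pred(s)$, let
\[
C(s):=\{m<k\mid i(s\rest m')<i(s\rest m)\text{ for all }m'<m\}.
\]
Since $i$ is nondecreasing along the tree, $C(s)$ is closed in $k$. Also, $C(s\rest m)=C(s)\cap m$. For $l\in D$, the set $C(s_l)$ is unbounded in $l$. Otherwise $i$ would have an eventual value $i_0<l$ below $s_l$, and $s_l$ would lie on $d_{i_0}$.

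For limit $k<\rho$, let $\mc C_k$ consist of those $C(s)$, for $s$ on level $k$, that are unbounded in $k$. If $k\notin D$, add the interval $(\sup(D\cap k),k)$. Let $C$ be the club given by Fact~\ref{thread}. The nodes $s$ such that $C(s)$ is the part of $C$ below the level of $s$ form a downward closed subtree of height $\rho$. This subtree contains a cofinal branch $d_{i_0}$. Along it, the function $i$ is bounded by $i_0$ but is strictly increasing on the levels in $C$, a contradiction.
\end{proof}

\section{Cofinality $\rho$}\label{critical}

Throughout this section, $\lambda$ is a critical cardinal of cofinality $\rho$. Let $\langle\lambda_l\mid l<\rho\rangle$ be the $\lhd$-least increasing continuous sequence of critical cardinals converging to $\lambda$, and let $\theta_j:=\lambda_j^+$. We need to consider sets that look like $\lambda$-nodes only locally.

\begin{definition}
A \emph{thread} is a set $b\subsetneq\lambda$ such that $b\cap\lambda_l$ is a $\lambda_l$-node for every $l<\rho$. For a thread $b$ and $j<\rho$, let
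\[
b[j]:=\bigcup_{j<l<\rho}(b\cap\lambda_l)[\theta_j].
\]
For threads $b$ and $c$, write $b\preceq c$ if $b\subseteq c[j]$ for some $j<\rho$.
\end{definition}

Every proper $\lambda$-node is a thread, and the intersection of two threads is a thread. A model for $b\cap\lambda_l$ is also a model for each $b\cap\lambda_k$ with $k<l$. Hence $b[j]\cap\lambda_l$ equals $(b\cap\lambda_l)[\theta_j]$ if $j<l$, and equals $\lambda_l$ otherwise. In particular, $b[j]$ is a thread. We write $h_l(b):=h(b\cap\lambda_l)$, which is defined for all large $l$.

\begin{lemma}\label{threads}
The relation $\preceq$ is a well-founded linear preorder on threads. Write $\prec$ for its strict part and $\sim$ for the associated equivalence relation.
\begin{enumerate}
\item $b[j]\sim b$ for every thread $b$ and every $j<\rho$.
\item If $b\prec c$, then $\otp(b\cap c)<\otp(c)$.
\item For every thread $b$ there is $j(b)<\rho$ such that $b\subseteq c$ whenever $c\sim b$ and $b\cap\lambda_{j(b)}\subseteq c$.
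\end{enumerate}
\end{lemma}

\begin{proof}
If $b\preceq c$, then $h_l(b)\leq h_l(c)$ for all large $l$, by Lemma~\ref{heights}(1). Conversely, suppose that this inequality holds for stationarily many $l$. For each such limit $l$, Lemma~\ref{heights}(2) gives $j<l$ with $b\cap\lambda_l\subseteq c[j]$. By Fodor's lemma, one $j$ works for unboundedly many $l$, so $b\preceq c$. It follows that $\preceq$ is transitive and linear, and that (1) holds. It also follows that $b\prec c$ implies $h_l(b)<h_l(c)$ on a club, which gives well-foundedness.

For (2), Lemma~\ref{heights}(3) and Fodor's lemma yield $j$ such that $\otp(b\cap c\cap\lambda_l)\leq\otp(c\cap\lambda_j)$ for unboundedly many $l$. Then $\otp(b\cap c)\leq\otp(c\cap\lambda_j)<\otp(c)$.

For (3), use Fodor's lemma to find $j(b)$ with $\theta(b\cap\lambda_l)\leq\lambda_{j(b)}$ for unboundedly many $l$. If $c\sim b$, then $h_l(b)=h_l(c)$ for all large $l$, and Lemma~\ref{heights}(4) applies.
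\end{proof}

\begin{definition}
A \emph{closed tree} is a set $T=\bigcup_{l<\rho}T_l$, ordered by end-extension, such that
\begin{itemize}
\item $T_l$ is a set of $\lambda_l$-nodes that contains $\lambda_l$;
\item $T_l$ is closed under finite intersections and under $t\mapsto t[\theta_j]$ for $j<l$;
\item $t\cap\lambda_k\in T_k$ whenever $t\in T_l$ and $k<l$.
\end{itemize}
We call $T$ \emph{locally thin} if $|\{z\cap\pred(t)\mid t\in T\}|<\rho$ for every $z\in\power_\rho T$.
\end{definition}

Any set $\mc B$ of threads generates a closed tree. To obtain $T_l$, close the set $\{b\cap\lambda_l\mid b\in\mc B\}\cup\{\lambda_l\}$ under the operations in the second clause. The third clause then holds by the remarks before Lemma~\ref{threads}, and
\begin{equation}\label{size}
|T_l|\leq|\{b\cap\lambda_l\mid b\in\mc B\}|+|l|+\aleph_0.
\end{equation}
A closed tree whose levels all have size less than $\rho$ is locally thin.

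We come to the central result of the paper. The equivalence classes below a thread are covered by $\rho$ many sets that come from threads of smaller order type. A bound on the order types of those sets does not by itself bound the order type of their union. The tree property at $\rho$ lets us read off from the tree how the sets are interleaved, and the tree property at $\rho^+$ then supplies the bound.

\begin{theorem}\label{main}
Suppose that $\rho$ and $\rho^+$ both have the tree property. Then a locally thin closed tree $T$ of size $\rho$ has at most $\rho$ cofinal branches.
\end{theorem}

\begin{proof}
Fix a filtration $\langle T^l\mid l<\rho\rangle$ of $T$. Let $\mc B$ be the set of threads $b$ such that $b\cap\lambda_l\in T_l$ for all $l$. The cofinal branches of $T$ correspond to the members of $\mc B\cup\{\lambda\}$, and $\mc B$ is closed under finite intersections and under the maps $b\mapsto b[j]$. By Lemma~\ref{threads}(3), the map $b\mapsto(j(b),b\cap\lambda_{j(b)})$ is injective on each $\sim$-class of $\mc B$. So every class has size at most $\rho$.

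For $P\in\mc B\cup\{\lambda\}$, let $Y(P)$ be the set of classes that have a member included in $P$, well-ordered by $\prec$. It suffices to show that $\otp(Y(\lambda))<\rho^+$. Define $r(P):=\otp(P)$ for $P\in\mc B$. Let $r(\lambda)$ be greater than all of these ordinals, and declare $b\prec\lambda$ for all $b\in\mc B$. Since $\otp(P)=\sup_l\otp(P\cap\lambda_l)$ and $|T|=\rho$, the function $r$ takes at most $\rho$ values. We prove by induction on each value $r_0$ that
\[
\sup\{\otp(Y(P))\mid r(P)=r_0\}<\rho^+.
\]

By the induction hypothesis, there is a nonzero $\xi^*<\rho^+$ such that $\otp(Y(P'))<\xi^*$ whenever $r(P')<r_0$. Fix a filtration $\langle u_l\mid l<\rho\rangle$ of $\xi^*$. Consider any $P$ with $r(P)=r_0$ and any $a\in\mc B$ with $a\subseteq P$ and $a\prec P$. Put
\[
P_j:=P\cap a[j],\qquad F_j:=Y(P_j),\qquad F:=\bigcup_{j<\rho}F_j.
\]
By Lemma~\ref{threads}, $r(P_j)<r_0$, so $\otp(F_j)<\xi^*$. The set $F$ is the initial segment of $Y(P)$ that ends with the class of $a$. It is therefore enough to bound $\otp(F)$ below $\rho^+$, independently of $P$ and $a$.

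Let $\mc A$ be the set of $b\in\mc B$ that are included in some $P_j$. Since $|F|\leq\rho$, we have $|\mc A|\leq\rho$. For limit $l<\rho$, define
\[
A_l:=\{t\in T_l\mid\pred(t)\subseteq T^l\text{ and }t\subseteq P_j\text{ for some }j<l\}.
\]
Define also an injection $e\colon F\to\rho\times\xi^*$ by
\[
e(y):=\bigl(j,\ \otp(\{y'\in F_j\mid y'\prec y\})\bigr),\quad\text{where $j$ is least with }y\in F_j.
\]
Let $R$ be the well-ordering of the range of $e$ that makes $e$ an isomorphism.

Call $K$ an \emph{$l$-model} if it is an elementary submodel of a sufficiently large $H(\Omega')$, it has size less than $\rho$, it contains the objects under discussion, and $K\cap\rho=l$. Such models exist for club many $l$, and they satisfy $K\cap T=T^l$ and $K\cap\xi^*=u_l$.

\begin{claim}\label{real}
For stationarily many $l$, there is an $l$-model $K$ such that
\[
A_l=\{b\cap\lambda_l\mid b\in\mc A\cap K\}.
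\]
\end{claim}

\begin{proof}
Let $U:=\rho\times T$, $U_l:=l\times T^l$, and
\[
\mc F:=\{\{j\}\times\pred(t)\mid j<\rho,\ t\in T,\ t\subseteq P_j\}.
\]
Since $T$ is locally thin, $|\mc F_l|<\rho$ for all $l$. Every member of $[\mc F]$ has the form $\{j\}\times c$, where $c$ is a downward closed chain in $T$ consisting of subsets of $P_j$. If $|c|<\rho$, then this set belongs to some $\mc F_l$. Otherwise $\bigcup c\in\mc A$. Thus $|[\mc F]|\leq\rho$, and we can fix an enumeration $\langle d_i\mid i<\rho\rangle$ of $[\mc F]$.

Let $l$ be as in Lemma~\ref{exact}, and such that some $l$-model $K$ contains this enumeration. If $b\in\mc A\cap K$, then $b\cap\lambda_l\in A_l$ by elementarity. Conversely, let $t\in A_l$, as witnessed by $j<l$. Then $\{j\}\times\pred(t)=d_i\cap U_l$ for some $i<l$. Write $d_i=\{j\}\times c$. The chain $c$ belongs to $K$ and meets every level below $l$, so it is cofinal in $T$. Therefore $b:=\bigcup c\in\mc A\cap K$ and $t=b\cap\lambda_l$.
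\end{proof}

\begin{claim}\label{code}
If $l$ is as in Claim~\ref{real}, then $R\rest(l\times u_l)$ is determined by the triple $(l,P\cap\lambda_l,a\cap\lambda_l)$, by a rule that does not depend on $P$ or $a$.
\end{claim}

\begin{proof}
Let $K$ be as in Claim~\ref{real}. The triple determines the sets $P_j\cap\lambda_l$ for $j<l$, and hence it determines $A_l$. For $b,c\in\mc A\cap K$ and $j<l$, elementarity gives
\begin{align*}
b\subseteq P_j&\iff b\cap\lambda_l\subseteq P_j\cap\lambda_l,\\
b\preceq c&\iff b\cap\lambda_l\subseteq(c\cap\lambda_l)[\theta_i]\text{ for some }i<l.
\end{align*}
The members of $F_j\cap K$ are exactly the classes of those $b\in\mc A\cap K$ with $b\subseteq P_j$. So the triple determines the isomorphism type of the structure
\[
\bigl(F\cap K,\ \prec,\ \langle F_j\cap K\mid j<l\rangle\bigr).
\]

This structure in turn determines $e$ on $F\cap K$. Indeed, the increasing enumeration of $F_j$ maps an initial segment of $u_l=K\cap\xi^*$ onto $F_j\cap K$. Thus, if $j$ is least with $y\in F_j\cap K$ and $y$ is the $\iota$th element of $F_j\cap K$, then $e(y)=(j,\xi)$, where $\xi$ is the $\iota$th element of $u_l$. Finally, $e^{-1}[l\times u_l]=F\cap K$, which proves the claim.
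\end{proof}

There are only $\rho$ triples as in Claim~\ref{code}. Hence there is a family $\mc S$ of size at most $\rho$, independent of $P$ and $a$, such that $R\rest(l\times u_l)\in\mc S$ for stationarily many $l$. Lemma~\ref{bounded}, applied to $\rho\times\xi^*$, bounds $\otp(R)=\otp(F)$ as required.
\end{proof}

\section{The main theorems}\label{final}

We now drop the standing assumption that $\SSH$ fails above $\chi$.

\begin{proof}[Proof of Theorem A]
Suppose that $\SSH$ fails above $\chi$, and let $\mu$ be as in Section~\ref{models}. By Theorem~\ref{tree}, some critical $\lambda$ is not tame. By Corollary~\ref{smalltame}, $\cf(\lambda)=\rho$. Take $\rho^+$ proper $\lambda$-nodes that are approximated by a single set of size $\rho$. By \eqref{size}, they generate a closed tree $T$ of size $\rho$, and $T$ has more than $\rho$ cofinal branches.

We check that $T$ is locally thin. Let $z\subseteq T$ have infinite size $\tau<\rho$, and let $t\in T$. The set $z\cap\pred(t)$ is determined by its union. Unless it is empty or has a largest element, this union is a $\lambda_k$-node approximated by $z$, where $k$ is a limit of levels that meet $z$. There are at most $\tau$ such $k$, and each has cofinality at most $\tau$. By Lemma~\ref{guess}, there are at most $\tau^{+3}<\rho$ possibilities in all.

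Since $\TP_{\rho^+}$ implies the tree property at $\rho^+$, this contradicts Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that (1) fails. As in the previous proof, there are a critical $\lambda$ of cofinality $\rho$ and $\rho^+$ many $\lambda$-nodes approximated by a single set of size $\rho$. Their restrictions to the cardinals $\lambda_l$ form a weak $\rho$-Kurepa tree $T^*$.

Suppose that $T^*$ has a Kurepa subtree. With at most one exception, the unions of its cofinal branches are threads. By \eqref{size}, these threads generate a closed tree all of whose levels have size less than $\rho$. This tree is locally thin and has more than $\rho$ cofinal branches, contradicting Theorem~\ref{main}. So $T^*$ witnesses (2).

It remains to show that (2) implies $\mathfrak b_\rho=\rho^+$. Take any weak $\rho$-Kurepa tree, identify its underlying set with $\rho$, and regard $\rho^+$ of its cofinal branches as functions from levels to nodes. If $\mathfrak b_\rho>\rho^+$, then $\rho^+$ of these functions are bounded by a single $g\in{}^\rho\rho$ above a single level. The union of these branches is a Kurepa subtree.
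\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\nu:=(2^\theta)^{+\omega}$. We first apply Sections~\ref{models} and~\ref{reduction} with $\theta$ in the role of $\rho$. If $\pp(\nu)>\nu^+$, then $\mu=\nu$ and there are no critical cardinals, so Theorem~\ref{tree} contradicts $\TP_{\theta^+}$. Thus $\pp(\nu)=\nu^+$, and Lemma~\ref{arith}(1) gives $\nu^\omega=\nu^+$.

The hypotheses of Theorem~B now hold for $\rho=\nu^+$. Let $\eta>\rho$ be a strong limit cardinal of countable cofinality. If $\SSH$ held above $2^\rho$, then Lemma~\ref{arith}(1) would give $2^\eta=\eta^\omega=\eta^+$, and Specker's theorem would contradict $\TP_{\eta^{++}}$. Hence alternative (2) of Theorem~B holds, and with it $\mathfrak b_\rho=\rho^+$.
\end{proof}

The difference between Theorems A and B arises at one point. When $\rho=\nu^+$, Lemma~\ref{guess} does not prevent a set of size $\nu$ from approximating $\rho$ many nodes at a cardinal of cofinality $\cf(\nu)$. We therefore cannot conclude that every closed tree is locally thin.

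\begin{question}
Let $\rho=\nu^+$, where $\nu$ is singular and $\nu^{\cf(\nu)}=\nu^+$. Does Theorem~\ref{main} hold without the assumption of local thinness?
\end{question}

A positive answer would remove alternative (2) from Theorem~B, and so would answer Question~\ref{q2} negatively for both the strong and the super tree property.

\end{document}
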